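\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\rotW}{\mathring{\mathrm{W}}}
\newcommand{\rmW}{\bar{\mathrm{W}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Phase Transitions in Euclidean Integral Geometry}
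\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotz and Tropp proved that the weighted intrinsic volumes of a convex body concentrate, and they deduced phase transitions in four formulas of integral geometry. This paper finds the optimal form of these results. For a prescribed center, we compute the largest possible lower tail exactly, in every dimension, and the largest possible upper tail asymptotically. Both come from truncating the intrinsic volume sequence of a ball. The main tool is an approximate converse to the Alexandrov--Fenchel inequalities: every distribution with standard deviation $\sigma$ that obeys them lies within $O(\sqrt{\log\sigma/\sigma})$, in total variation, of the distribution of a symmetric convex body. The converse also yields a complete list of the possible limit laws. In particular, the anticipated central limit theorem for Euclidean intrinsic volumes is false.
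\end{abstract}

\maketitle

\section{Introduction}

In 1733, de Moivre showed that the middle of a long row of binomial coefficients traces a bell curve. His theorem can be read as a statement about the cube, whose intrinsic volumes are
\begin{equation}\tag{A}\label{eq:cube}
\V_j([0,1]^n)=\binom nj .
\end{equation}
The Euclidean ball produces a bell curve too. It is tempting to guess that every high-dimensional convex body does the same.

Now consider the body $\K_M=\{(y,x)\in\R^d\times\R^{n-d}:\|y\|/M+\|x\|/\lambda\le1\}$. We will see that, as $M\to\infty$,
\begin{equation}\tag{B}\label{eq:cone}
M^{-d}\,\V_j(\K_M)\longrightarrow\mathrm{const}\cdot
\begin{cases}0,& j<d;\\ \V_j(\lambda\B^n),& j\ge d.\end{cases}
\end{equation}
Take $d=\lfloor n/2\rfloor$, and choose the radius $\lambda$ so that the sequence of the ball $\lambda\B^n$ peaks at $d$. Then \eqref{eq:cone} is exactly half of a bell curve.

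The difference between \eqref{eq:cube} and \eqref{eq:cone} matters in integral geometry. Lotz \& Tropp~\cite{LT} expressed the projection, slicing, rotation mean, and kinematic formulas as tail probabilities of weighted intrinsic volume sequences. They proved Bernstein inequalities for these tails, and so obtained phase transitions. They also suggested that the sequences obey a central limit theorem, which would make every transition Gaussian. Marsiglietti \& Melbourne~\cite{MM22} observed that the ball dominates every other body in the convex order, which settles the optimal bounds for the variance and the exponential moments. But the formulas involve the tails themselves, and for tails the ball need not be the worst case.

This paper identifies the worst case. For lower tails, it is a variant of \eqref{eq:cone}, in every dimension. For upper tails, it is asymptotically the mirror image of \eqref{eq:cone}. We also determine every shape that a transition can take when its width diverges. The answer is that the Alexandrov--Fenchel inequalities are the only constraint.

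\section{Weighted Intrinsic Volumes}

\subsection{Notation}

A convex body is a nonempty compact convex set. The unit ball $\B^n\subset\R^n$ has volume $\kappa_n$ and surface area $\omega_n=2\pi^{n/2}/\Gamma(n/2)$. The letters $c,C$ denote positive absolute constants unless we say otherwise. The standard normal density and distribution function are $\varphi$ and $\Phi$. A log-concave sequence has no internal zeros, and an integer-valued random variable is log-concave when its mass function is. Random variables that appear together in a sum are independent.

\subsection{Intrinsic Volumes}

The intrinsic volumes of a convex body $\K\subset\R^n$ are defined by Steiner's formula
\[
\vol_n(\K+\varepsilon\B^n)=\sum_{j=0}^n\kappa_{n-j}\V_j(\K)\,\varepsilon^{n-j}.
\]
We measure them against the ball:
\[
v_j(\K):=\frac{\V_j(\K)}{\V_j(\B^n)},\qquad\text{where}\quad\V_j(\B^n)=\binom nj\frac{\kappa_n}{\kappa_{n-j}}.
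\]
The Alexandrov--Fenchel inequalities imply that $(v_j(\K))$ is log-concave~\cite[Sec.~7.3]{Sch}.

\subsection{Three Models}

Given weights $w_j>0$, let $J_\K$ be the random variable on $\{0,\dots,n\}$ with
\[
\Prob{J_\K=j}\propto w_j\V_j(\K)=b_j\,v_j(\K),\qquad b_j:=w_j\V_j(\B^n).
\]
The \emph{center} of $\K$ is $\mu(\K):=\E J_\K$. We use the three weightings from~\cite{LT}. The duplication formula gives $b_j$ in closed form, and the last column of the table defines a \emph{width} $\tau(x)$ for $0<x<n$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{llll}
\text{model}&w_j&b_j,\text{ up to a geometric factor}&\tau(x)^{-2}\\\hline
\text{intrinsic}&1&\big[\Gamma(j+1)\,\Gamma(\frac{n-j+1}2)\big]^{-1}&\frac1x+\frac1{2(n-x)}\\
\text{rotation}&1/\omega_{n-j+1}&\Gamma(j+1)^{-1}&\frac1x\\
\text{rigid motion}&1/\omega_{j+1}&\big[\Gamma(\frac j2+1)\,\Gamma(\frac{n-j+1}2)\big]^{-1}&\frac1{2x}+\frac1{2(n-x)}
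\end{array}
\]
In the notation of~\cite{LT}, $J_\K$ is $n-I_\K$, $\mathring I_\K$, and $n-\bar I_\K$, respectively. All results below hold in each model. Note that $(b_j)$ is log-concave. Dilating $\K$ by $\lambda$ multiplies the $j$th weight by $\lambda^j$, so each $\mu\in(0,n)$ is the center of a ball of exactly one radius.

\subsection{Admissible Variables}

A random variable $X$ on $\{0,\dots,n\}$ is \emph{admissible} if $\Prob{X=j}/b_j$ is log-concave. Thus $J_\K$ is always admissible, and admissible variables are log-concave.

\begin{fact}[Comparison with the Ball]\label{fact:ball}
Let $X$ be admissible with mean $\mu\in(0,n)$, and let $\B$ be a ball with center $\mu$. Then $\E f(X)\le\E f(J_\B)$ for all convex $f$. Moreover,
\[
\Var X\le\Var J_\B\le\tau(\mu)^2+2\le2\mu+2.
\]
\end{fact}

The convex ordering is Whitt's theorem~\cite{Whi}; see~\cite[Secs.~2 and~5]{MM22}. The bound on $\Var J_\B$ follows from~\cite[Thms.~6.1, 6.3, D.1]{LT}.

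\begin{definition}[Truncated Balls]
Fix $\mu\in(0,n)$. For a real number $\ell\in(\lfloor\mu\rfloor+1,n+1]$, define $X_\ell$ by
\[
\Prob{X_\ell=j}\propto b_j\lambda^j\min\{1,(\ell-j)_+\},
\]
where $\lambda>0$ is chosen so that $\E X_\ell=\mu$. For $\ell=\lfloor\mu\rfloor+1$, let $X_\ell$ be the \emph{minimal variable}, which has mean $\mu$ and values in $\{\lfloor\mu\rfloor,\lfloor\mu\rfloor+1\}$. This family is $\T_+(\mu)$. The mirror family $\T_-(\mu)$ consists of the minimal variable and the variables with mean $\mu$ and mass proportional to $b_j\lambda^j\min\{1,(j-\ell)_+\}$, for $\ell\in[-1,\lceil\mu\rceil-1)$.
\end{definition}

Each family is a continuous path of admissible laws from the minimal variable to the ball. To check continuity at the endpoint of $\T_+(\mu)$, note that the mean constraint forces $\lambda\to\infty$ as $\ell\downarrow\lfloor\mu\rfloor+1$, so the mass below $\lfloor\mu\rfloor$ disappears. The other family is symmetric.

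\section{Main Results I: Concentration}

\subsection{The Extremal Tails}

Fix a number $q\ge1$ of bodies and centers $\mu_1,\dots,\mu_q\in(0,n)$, and set $\mu:=\sum_i\mu_i$. For an integer $m$, the best possible concentration bounds are
\[
P_-(m):=\sup\Prob{\textstyle\sum_iJ_{\K_i}\le m},\qquad P_+(m):=\sup\Prob{\textstyle\sum_iJ_{\K_i}\ge m}.
\]
The suprema range over convex bodies $\K_i\subset\R^n$ with $\mu(\K_i)=\mu_i$. We compare them with maxima over $q$ real parameters:
\[
T_-(m):=\max_{X_i\in\T_-(\mu_i)}\Prob{\textstyle\sum_iX_i\le m},\qquad T_+(m):=\max_{X_i\in\T_+(\mu_i)}\Prob{\textstyle\sum_iX_i\ge m}.
\]
Let $\B_i$ be a ball with center $\mu_i$, and write $\alpha_\pm(m)$ for the corresponding tails of $\sum_iJ_{\B_i}$.

\begin{bigthm}[Optimal Concentration]\label{thm:tails}\leavevmode
\begin{enumerate}
\item For all $n$, all centers, and all $m$, we have $P_-(m)=T_-(m)$ and $P_+(m)\le T_+(m)$.
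\item As $m-\mu\to\infty$, we have $T_+(m)-P_+(m)\to0$, uniformly in $n$ and the centers.
\item If $q=1$, $m\le n$, and $\Var J_{\B_1}\ge1$, then also $P_+(m)/T_+(m)\to1$ uniformly as $m-\mu\to\infty$.
\end{enumerate}
\end{bigthm}

The next theorem estimates these tails. For $t>0$, define
\begin{equation}\label{eq:Psi}
\Psi(t):=\sup_{\ell\in\R}\left[1-\frac{\Phi\big(t-\varphi(\ell)/\Phi(\ell)\big)}{\Phi(\ell)}\right].
\end{equation}
This is the largest probability that a standard normal variable, conditioned to lie below some level $\ell$, exceeds its conditional mean by $t$. Elementary estimates give $\Psi(t)>1-\Phi(t)$ for all $t>0$, while $\Psi(t)\sim1-\Phi(t)$ as $t\to\infty$. As $t\downarrow0$, it tends to Gr\"unbaum's constant $1-1/e$.

\begin{bigthm}[Extremal Tails: Estimates]\label{thm:size}
For either sign, abbreviate $\alpha=\alpha_\pm(m)$.
\begin{enumerate}
\item In all cases, $\alpha\le P_\pm(m)\le T_\pm(m)\le e\,\alpha$.
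\item If $q=1$, $\Var J_{\B_1}\ge1$, and $0<\alpha\le1/2$, then $T_\pm(m)\le\alpha\,\big(1+C\alpha\log^2(1/\alpha)\big)$.
\item Suppose that $\tau^2:=\sum_i\tau(\mu_i)^2\to\infty$ and $\pm(m-\mu)/\tau\to t\in(0,\infty)$. Then $\limsup P_\pm(m)\le\Psi(t)$. If $q=1$ and $(n-\mu)/\tau\to\infty$, then $P_\pm(m)\to\Psi(t)$.
\end{enumerate}
\end{bigthm}

When $q=1$, the condition $(n-\mu)/\tau\to\infty$ is automatic outside the rotation model.

\begin{remark}[Related Work]
Concentration of intrinsic volumes was discovered in~\cite{LMNPT} and refined in~\cite{LT,AMM,MM22}. The tail bounds in the last three papers are no smaller than the Chernoff bound for the ball, which in turn dominates $T_\pm$ by Fact~\ref{fact:ball}. When $\mu/n$ stays away from $0$ and $1$, that Chernoff bound tends to $e^{-t^2/2}$, which exceeds the true answer $\Psi(t)$ by a factor of order $t$ for large $t$.

Truncated log-affine sequences are known to solve many extremal problems for log-concave sequences~\cite{MM20,AAMM}, and truncated Gaussians arise in Gr\"unbaum-type inequalities~\cite{FLLMT}. Our reduction to $\T_\pm$ uses the sign-change method of Karlin \& Novikoff~\cite{KN}. The passage from the convex order to the factor $e$ is a standard device; see Bentkus~\cite{Ben}. The principal novelty in Theorem~\ref{thm:tails} is that convex bodies achieve the bounds.
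\end{remark}

\subsection{A Converse to the Alexandrov--Fenchel Inequalities}

\begin{bigthm}[Admissible Laws: Realization]\label{thm:converse}
Let $X$ be an admissible variable on $\{0,\dots,n\}$ with standard deviation $\sigma\ge2$. There is a convex body $\K\subset\R^n$ with
\[
\dTV(J_\K,X)\le C\sqrt{\frac{\log\sigma}{\sigma}}.
\]
The body can be chosen with nonempty interior and invariant under $\mathrm O(d)\times\mathrm O(n-d)$ for some $d$.
\end{bigthm}

The bound does not depend on the dimension. By approximation, the body can also be taken smooth with positive curvature.

\begin{remark}[Related Work]
Shephard~\cite{She} proved that every positive log-concave sequence is the sequence of mixed volumes of \emph{some} pair of convex bodies; see also~\cite{HHS}. When the second body must be a ball, the exact statement fails. For instance, $v_0=v_1=v_2$ forces $\K$ to be a unit ball. Theorem~\ref{thm:converse} shows that such obstructions fade as $\sigma$ grows.
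\end{remark}

\subsection{Limit Laws}

\begin{bigthm}[Limit Laws: Classification]\label{thm:limits}
Consider dimensions $n_\nu$, locations $a_\nu\in(0,n_\nu)$, and scales $s_\nu\to\infty$ such that
\[
s_\nu/\tau(a_\nu)\to\rho\in[0,\infty)\quad\text{and}\quad(n_\nu-a_\nu)/s_\nu\to\beta\in[0,\infty].
\]
A probability law, other than a point mass, is the weak limit of $(J_{\K_\nu}-a_\nu)/s_\nu$ for some convex bodies $\K_\nu\subset\R^{n_\nu}$ if and only if it is supported in $(-\infty,\beta]$ and has a density
\[
e^{-\rho^2x^2/2-U(x)},\qquad\text{where $U:\R\to\R\cup\{+\infty\}$ is convex.}
\]
\end{bigthm}

Outside the rotation model, $\beta$ is always infinite. Taking $a_\nu=n_\nu/2$ and $\rho=0$, we see that \emph{every} log-concave law occurs as a limit. The uniform and half-normal laws occur with $\rho>0$, hence with variance of order $n$.

\begin{remark}[Related Work]
For convex cones, Goldstein, Nourdin \& Peccati~\cite{GNP} proved a central limit theorem, and Kabluchko~\cite{Kab} showed that it holds whenever the variance diverges. A Euclidean analog was proposed in~\cite[Sec.~12]{LT} and asked for in~\cite{GN}. Theorem~\ref{thm:limits} refutes it in all three models. The version in~\cite[Conj.~2.23]{KMP} assumes an unspecified regularity condition. Our examples show that unconditional symmetry, smoothness, and variance of order $n$, even together, are not enough.
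\end{remark}

\subsection{Proof Strategy}

We stretch a body along a $d$-dimensional subspace, so that its intrinsic volumes become integrals over the fibers (Section~\ref{sec:stretch}). With a suitable profile for the fibers, the sequence $(v_{d+k})$ is a prescribed log-concave function, blurred on the scale $\sqrt k$. If we place $d$ about $\sigma\log\sigma$ below the center, the blur is much narrower than $\sigma$. This gives Theorem~\ref{thm:converse} (Section~\ref{sec:converse}). Questions about convex bodies then reduce to questions about sequences, which we answer in Sections~\ref{sec:limits} and~\ref{sec:tails}.

\section{Main Results II: Phase Transitions}

For a body $\K$ in an $n$-dimensional space, the total rotation volume and the total rigid motion volume are
\[
\rotW^n(\K):=\sum_j\frac{\omega_{n+1}}{\omega_{n-j+1}}\V_j(\K)\quad\text{and}\quad\rmW^n(\K):=\sum_j\frac{\omega_{n+1}}{\omega_{j+1}}\V_j(\K).
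\]
The integrals below run over $m$-dimensional subspaces $\mathsf L$, rotations $O$, $m$-dimensional affine spaces $\mathsf E$, and proper rigid motions $g$. The invariant measures are normalized as in~\cite{SW08}.

\begin{fact}[Integral Geometry Formulas]\label{fact:formulas}
In the rotation model,
\begin{align*}
\mathrm{RandProj}_m(\K)&:=\int\frac{\rotW^m(\K|\mathsf L)}{\rotW^n(\K)}\dd\mathsf L=\Prob{J_\K\le m};\\
\mathrm{RotMean}(\K_1,\K_2)&:=\int\frac{\rotW^n(\K_1+O\K_2)}{\rotW^n(\K_1)\,\rotW^n(\K_2)}\dd O=\Prob{J_{\K_1}+J_{\K_2}\le n}.
\end{align*}
In the rigid motion model,
\begin{align*}
\mathrm{RandSlice}_m(\K)&:=\int\frac{\rmW^m(\K\cap\mathsf E)}{\rmW^n(\K)}\dd\mathsf E=\Prob{J_\K\ge n-m};\\
\mathrm{Kinematic}(\K_1,\K_2)&:=\int\frac{\rmW^n(\K_1\cap g\K_2)}{\rmW^n(\K_1)\,\rmW^n(\K_2)}\dd g=\Prob{J_{\K_1}+J_{\K_2}\ge n}.
\end{align*}
\end{fact}

This formulation is due to Lotz \& Tropp~\cite[Secs.~10--11]{LT}. It results from summing the classical formulas~\cite[Thms.~6.2.2, 6.1.1, 5.1.1, 5.1.3]{SW08}. We have made two small corrections: the total volume of a slice is formed in dimension $m$, and the two-body events read $I+I'\le n$ in their notation.

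Let $Q$ be any of the four quantities. In the order listed, its \emph{margin} $D$ is
\[
m-\mu(\K),\qquad n-\mu(\K_1)-\mu(\K_2),\qquad\mu(\K)+m-n,\qquad\mu(\K_1)+\mu(\K_2)-n.
\]
Let $\tau^2$ be the sum of $\tau(\mu(\cdot))^2$ over the bodies involved, none of which is a single point.

\begin{bigthm}[Optimal Phase Transitions]\label{thm:phase}\leavevmode
\begin{enumerate}
\item For bodies with given centers, the suprema of $\mathrm{RandProj}_m$, $\mathrm{RotMean}$, $1-\mathrm{RandSlice}_m$, and $1-\mathrm{Kinematic}$ equal $T_-(m)$, $T_-(n)$, $T_-(n-m-1)$, and $T_-(n-1)$. The four complementary quantities are bounded by $T_+$, sharply in the sense of Theorem~\ref{thm:tails}.
\item If $Q_\B$ is the value of $Q$ for balls with the same centers, then $Q\le eQ_\B$ and $1-Q\le e(1-Q_\B)$.
\item For fixed $t>0$, as $\tau\to\infty$,
\begin{align*}
D\le-t\tau\quad&\text{implies}\quad Q\le\Psi(t)+o(1);\\
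D\ge+t\tau\quad&\text{implies}\quad Q\ge1-\Psi(t)-o(1).
\end{align*}
For projections and slices, $\Psi(t)$ cannot be replaced by any smaller number.
\item For projections and slices, let $n\to\infty$ with $\mu(\K)/n$ bounded away from $0$ and $1$. The continuous functions that occur as limits of $Q$, regarded as a function of $D/\tau$, are exactly the distribution functions of the mean-zero densities $e^{-x^2/2-U(x)}$ with $U$ convex.
\end{enumerate}
\end{bigthm}

At level $\alpha$, the transition widths in~\cite[Thms.~C--F]{LT} are at least $\tau\sqrt{2\log(1/\alpha)}$. Part (3) replaces the multiplier with the solution $t$ of $\Psi(t)=\alpha$. The proof appears in Section~\ref{sec:phase}.

\section{Log-Concave Sequences}

We collect some standard properties. Sums of independent log-concave variables are log-concave, and so are their tail sequences~\cite{KG}.

\begin{fact}[Log-Concave Variables]\label{fact:lc}
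If $X$ is log-concave with standard deviation $\sigma$, then
\[
\max_j\Prob{X=j}\le\frac C{1+\sigma}\quad\text{and}\quad\Prob{|X-\E X|\ge t}\le Ce^{-ct/(1+\sigma)}.
\]
\end{fact}

For the first bound, see~\cite[Thm.~1.1]{BMM}. For the second, Chebyshev's inequality shows that each tail sequence drops from $3/4$ to $1/4$ within $4\sigma+2$ steps. By log-concavity, it decays at least this fast afterward.

\begin{lemma}[Scaling Limits]\label{lem:tight}
Let $X_\nu$ be log-concave, let $s_\nu\to\infty$, and suppose that $Y_\nu=(X_\nu-a_\nu)/s_\nu$ is tight. Then $\sup_\nu\E e^{\theta|Y_\nu|}<\infty$ for some $\theta>0$. Each weak limit of $Y_\nu$ is a point mass or has a log-concave density.
\end{lemma}

\begin{proof}
Tightness and the first bound in Fact~\ref{fact:lc} give $\sigma_\nu=O(s_\nu)$. Hence $|\E X_\nu-a_\nu|=O(s_\nu)$, and the second bound controls the exponential moment. If $\sigma_\nu$ is bounded along a subsequence, the limit along it is a point mass. Otherwise, the largest atom tends to zero. The log-linear interpolant of the mass function differs from its step function in $L_1$ by at most twice that atom. So the limit is also a limit of log-concave densities. Log-concave measures form a weakly closed class, and on the line they are point masses or have log-concave densities~\cite{Bor}.
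\end{proof}

\begin{lemma}[Recentering]\label{lem:recenter}
Let $s_\nu\to\infty$. Suppose that $Y_\nu=(J_{\K_\nu}-a_\nu)/s_\nu$ is tight, $\E Y_\nu\to0$, and $\liminf\Var Y_\nu>0$. For large $\nu$, there are dilates $\K'_\nu$ of $\K_\nu$ with center exactly $a_\nu$, and $\dTV(J_{\K'_\nu},J_{\K_\nu})\to0$.
\end{lemma}

\begin{proof}
Dilation by $e^{\theta/s_\nu}$ reweights the law by $e^{\theta Y_\nu}$. The new mean of $Y_\nu$ is $\xi_\nu'(\theta)$, where $\xi_\nu(\theta)=\log\E e^{\theta Y_\nu}$. By Lemma~\ref{lem:tight}, the third derivatives $\xi_\nu'''$ are uniformly bounded near zero. Since $\xi_\nu'(0)\to0$ and $\liminf\xi_\nu''(0)>0$, the function $\xi_\nu'$ has a zero $\theta_\nu\to0$. This reweighting changes the law by $O(|\theta_\nu|)$ in total variation.
\end{proof}

\section{Stretched Bodies}\label{sec:stretch}

\subsection{The Fiber Formula}

Let $1\le d\le n-1$. Let $\K_0\subset\R^{n-d}$ be the unit ball of a norm $\|\cdot\|_0$. Let $R:[0,t_*]\to[0,\infty)$ be continuous, concave, and nonincreasing, with $0<t_*\le1$ and $R(0)>0$. We set $R(t)=0$ for $t>t_*$. For $M>0$, define the convex body
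\[
\K_M:=\{(y,x)\in\R^d\times\R^{n-d}:\|x\|_0\le t_*,\ \|y\|\le M R(\|x\|_0)\}.
\]

\begin{proposition}[Stretched Bodies: Intrinsic Volumes]\label{prop:stretch}
As $M\to\infty$, we have $M^{-d}v_j(\K_M)\to0$ for $j<d$. For $0\le k\le n-d$,
\[
M^{-d}v_{d+k}(\K_M)\longrightarrow c_{n,d}\cdot v_k(\K_0)\cdot\E\left[\left(\frac{R(\Theta_k)}{1-\Theta_k}\right)^d\right].
\]
Here $c_{n,d}>0$, the ratio $v_k(\K_0)$ is computed in $\R^{n-d}$, and $\Theta_k\sim\textsc{beta}(k,d+1)$, with $\Theta_0=0$.
\end{proposition}

\begin{proof}
Write $\K$ for the body with $M=1$, and let $A_M(y,x)=(My,x)$. The ellipsoid $A_M^{-1}\B^n$ converges to $\{0\}\times\B^{n-d}$. Therefore
\[
M^{-d}\vol_n(\K_M+\varepsilon\B^n)=\vol_n(\K+\varepsilon A_M^{-1}\B^n)\longrightarrow\int\vol_{n-d}\big(r(y)\K_0+\varepsilon\B^{n-d}\big)\dd y.
\]
The integral runs over $\|y\|\le R(0)$, and $r(y)\K_0$ is the fiber of $\K$ above $y$. Apply Steiner's formula on both sides, and compare the coefficients of the polynomials in $\varepsilon$. We get $M^{-d}\V_j(\K_M)\to0$ for $j<d$, and
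\[
M^{-d}\V_{d+k}(\K_M)\longrightarrow\V_k(\K_0)\int r(y)^k\dd y.
\]
For $t\le t_*$, the set $\{r\ge t\}$ is a ball of radius $R(t)$. So the last integral equals $\kappa_d\int_0^1kt^{k-1}R(t)^d\dd t$ for $k\ge1$, and $\kappa_dR(0)^d$ for $k=0$. Next,
\[
\frac{\V_k(\B^{n-d})}{\V_{d+k}(\B^n)}=\frac{\kappa_{n-d}}{\kappa_n}\binom nd^{-1}\binom{d+k}k.
\]
To finish, note that $\binom{d+k}k\,kt^{k-1}(1-t)^d$ is the density of $\Theta_k$ for $k\ge1$.
\end{proof}

Integrals of this form appear in Berwald's inequality~\cite{Ber}, whose equality case is $R(t)=1-t$. With this choice of $R$ and with $\K_0=\B^{n-d}$, a dilation yields~\eqref{eq:cone}.

\subsection{Exact Realization of the Lower Truncations}

\begin{lemma}[Lower Truncations: Realization]\label{lem:lower}
For each $X\in\T_-(\mu)$, there is a sequence of convex bodies in $\R^n$, all with center $\mu$, whose laws converge to the law of $X$.
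\end{lemma}

\begin{proof}
By continuity of the family, we may assume that $X$ is not the minimal variable. Then its mass is proportional to $b_j\lambda^j\chi_j$, where $\chi_j=0$ for $j<d$, $\chi_d=\theta\in(0,1]$, and $\chi_j=1$ for $j>d$. Here $0\le d\le n-1$.

Put $N=n-d$. Consider the cap body $\K_0=\operatorname{conv}(\B^N\cup\{\pm he_1\})$ with $h\ge1$, and choose $h$ so that $\vol_N(\K_0)=\kappa_N/\theta$. The set $(1+\varepsilon)\K_0\setminus(\K_0+\varepsilon\B^N)$ consists of translates of the two caps that form $\varepsilon(\K_0\setminus\B^N)$. Hence
\[
\vol_N(\K_0+\varepsilon\B^N)=\kappa_N\big[\theta^{-1}(1+\varepsilon)^N-(\theta^{-1}-1)\varepsilon^N\big].
\]
In other words, $v_0(\K_0)=1$ and $v_k(\K_0)=1/\theta$ for $k\ge1$. This is a case of Favard's theorem on tangential bodies~\cite[Sec.~7.6]{Sch}.

If $d=0$, the body $\lambda\K_0$ has the law of $X$. Otherwise, apply Proposition~\ref{prop:stretch} with $R(t)=1-t$ on $[0,1]$. The laws of $\lambda\K_M$ converge to the law of $X$. Since $X$ is not constant, its mean increases strictly with $\lambda$. So we can restore the center $\mu$ exactly with dilation factors that tend to one.
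\end{proof}

\section{From Admissible Laws to Convex Bodies}\label{sec:converse}

This section proves Theorem~\ref{thm:converse}. Let $X$ be admissible, with mean $\mu$. After enlarging $C$, we may assume that $\sigma$ is larger than any given absolute constant.

\subsection{Setup}

By Fact~\ref{fact:lc}, there is an absolute constant $A$ such that the integers
\[
d:=\lfloor\mu-A\sigma\log\sigma\rfloor\quad\text{and}\quad L:=\lceil2A\sigma\log\sigma\rceil+1
\]
satisfy $\Prob{X\notin[d,d+L]}\le1/\sigma$. Fact~\ref{fact:ball} gives $\mu\ge\sigma^2/2-1$, so $L\le d\le n-1$. Let $(p_j)$ be the mass function of $X$ conditioned on $[d,d+L]$. It is admissible, its largest value is at most $C/\sigma$, and it suffices to approximate it.

Write $p_j=b_j\tilde u_j$, and let $i$ be a mode of $p$. The intervals
\[
[\,b_{i-1}/b_i,\ b_i/b_{i+1}\,]\quad\text{and}\quad[\,\tilde u_{i+1}/\tilde u_i,\ \tilde u_i/\tilde u_{i-1}\,]
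\]
have a common point $\lambda\in(0,\infty)$ because $p_{i\pm1}\le p_i$. (Division by zero gives $+\infty$.) Both log-concave sequences $b_j\lambda^j$ and $\tilde u_j\lambda^{-j}$ are then maximal at $i$. After normalizing them and shifting the index, we have
\begin{equation}\label{eq:factor}
p_{d+k}=a_ku_k/S,\qquad a_k\propto b_{d+k}\lambda^k,\qquad0\le a_k,u_k\le1,\qquad S=1/p_i\ge c\sigma.
\end{equation}
The sequence $(u_k)$ is log-concave, is supported in $[0,L]$, and attains the value one.

\subsection{A Concave Profile}

Let $k_0$ be the first index with $u_{k_0}>0$ and $u_{k_0+1}\le e^{1/2}u_{k_0}$. Let $k_1$ be the last index with $u_{k_1}>0$; it is positive because $S>1$. Define a continuous, piecewise linear function $U$ on $[0,k_1]$ that interpolates $-\log u_k$ for $k_0\le k\le k_1$ and has slope $-1/2$ on $[0,k_0]$.

The function $U$ is convex, its minimum is zero, and its slopes are at least $-1/2$. Hence $U(0)\le L/2\le d/2$. For $k<k_0$, we have $u_k\le e^{-U(k)}\le e^{-(k_0-k)/2}$.

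Let $[0,z_*]$ be the interval where $U\le d$. On this interval, set
\[
h:=1-U/d\quad\text{and}\quad g:=h^d,
\]
and put $g=0$ beyond $z_*$. The function $g$ is unimodal, takes values in $[0,1]$, and vanishes beyond $L$. Since $0\le e^{-x}-(1-x/d)_+^d\le1/d$ for $x\ge0$,
\begin{equation}\label{eq:g-u}
\sum_{k\ge0}|g(k)-u_k|\le2+\frac{L+1}d\le4.
\end{equation}

\subsection{The Body}

Define
\[
R(t):=(1-t)\,h\!\left(\frac{d\cdot t}{1-t}\right)\quad\text{for }0\le t\le t_*:=\frac{z_*}{d+z_*}.
\]
The map $(a,b)\mapsto a\,h(b/a)$ is concave, so $R$ is concave. It is nonincreasing because $R'(0)=-h(0)-U'(0)\le0$. Form the bodies $\K_M$ with this profile and with $\K_0=\B^{n-d}$. They have the required symmetry.

Let $G_1<G_2<\cdots$ be the arrival times of a unit-rate Poisson process, and put $G_0=0$. Let $G'\sim\textsc{gamma}(d+1,1)$ be independent of them. Then $G_k/(G_k+G')$ has the law of $\Theta_k$. Set $Z_k:=d\cdot G_k/G'$. By Proposition~\ref{prop:stretch}, as $M\to\infty$, the law of $J_{\lambda\K_M}$ converges to the law on $\{d,\dots,n\}$ whose mass at $d+k$ is proportional to
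\begin{equation}\label{eq:limit-law}
a_k\,\E g(Z_k).
\end{equation}

\subsection{A Smoothing Bound}

For $0\le z\le L$, let $N(z):=\#\{k\ge1:Z_k\le z\}$. Given $G'$, this count is Poisson with mean $zG'/d$. Using $z\le d$, we find that
\[
\E N(z)=z+\frac zd\le z+1\quad\text{and}\quad\Var N(z)=\frac{z(d+1)}d+\frac{z^2(d+1)}{d^2}\le4L.
\]
The sequence $(Z_k)$ is increasing, so
\[
\E\sum_{k\ge1}\big|\mathbf 1\{Z_k\le z\}-\mathbf 1\{k\le z\}\big|=\E\big|N(z)-\lfloor z\rfloor\big|\le2\sqrt L+2.
\]
The indicator of an interval $I\subset[0,L]$ is a difference of two such indicators, except at the endpoints. The endpoints affect at most two integers $k$, and almost surely no $Z_k$ with $k\ge1$. Therefore
\[
\E\sum_{k\ge1}|\mathbf 1_I(Z_k)-\mathbf 1_I(k)|\le4\sqrt L+6.
\]
Since $g=\int_0^1\mathbf 1\{g>s\}\dd s$ is an average of such indicators, the same bound holds for $g$. Combine it with~\eqref{eq:g-u}, $Z_0=0$, and $a_k\le1$:
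\[
\sum_{k=0}^{n-d}\big|a_k\,\E g(Z_k)-a_ku_k\big|\le4\sqrt L+10.
\]
In view of~\eqref{eq:factor}, the law~\eqref{eq:limit-law} is within $(4\sqrt L+10)/S\le C\sqrt{\log\sigma/\sigma}$ of $(p_j)$ in total variation. Take $M$ large to complete the proof of Theorem~\ref{thm:converse}.\qed

\section{Limit Laws: Proof of the Classification}\label{sec:limits}

We prove Theorem~\ref{thm:limits}. Suppress the index $\nu$, and write $x_j=(j-a)/s$. Extend $b_j$ to a function $b(y)$ on $[0,n]$ by the gamma function formulas.

Since $\tau(a)^2\le2a$, we have $s=o(a)$. Outside the rotation model, $\tau(a)^2\le2(n-a)$, so $s=o(n-a)$ as well. Recall that $(\log\Gamma)''(y)\sim1/y$ as $y\to\infty$. It follows that
\begin{equation}\label{eq:curv}
-s^2(\log b)''(a+sx)\longrightarrow\rho^2,
\end{equation}
uniformly over bounded sets of $x$ with $a+sx\le n$.

\subsection{Necessity}

Let $Y$ be a nonconstant limit. Clearly $Y\le\beta$. By Lemma~\ref{lem:tight}, $Y$ has a log-concave density $f$, which settles the case $\rho=0$. Otherwise, fix $0<\rho'<\rho$ and a bounded interval $I$ that has positive probability. By~\eqref{eq:curv} and admissibility, the sequence
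\[
\Prob{J_\K=j}\,e^{\rho'^2x_j^2/2}\,\mathbf 1_I(x_j)
\]
is log-concave for large $\nu$. Normalize it, and apply Lemma~\ref{lem:tight} again. We learn that $f(x)e^{\rho'^2x^2/2}$ is log-concave on $I$. Now let $I\uparrow\R$ and $\rho'\uparrow\rho$.

\subsection{Sufficiency}

The set of attainable limits is weakly closed, by a diagonal argument. So we may assume that $U$ is continuous on a compact interval $I\subset(-\infty,\beta)$ and infinite elsewhere. Put $\log\lambda=-(\log b)'(a)$, and define an admissible variable by
\[
\Prob{X=j}\propto b_j\lambda^je^{-U(x_j)}.
\]
By~\eqref{eq:curv}, the factor $b_j\lambda^j$ is proportional to $e^{-\rho^2x_j^2/2+o(1)}$, uniformly for $x_j\in I$. Convergence of Riemann sums shows that $(X-a)/s$ tends to the target law. In particular, $\Var X\to\infty$. Theorem~\ref{thm:converse} supplies convex bodies with the same limit.\qed

\section{From Truncation to Optimal Tails}\label{sec:tails}

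\subsection{Reduction to Truncated Balls}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $X$ be admissible with mean $\mu\in(0,n)$, let $W$ be log-concave, and let $m$ be an integer. Some $X_\ell\in\T_+(\mu)$ satisfies $\Prob{X+W\ge m}\le\Prob{X_\ell+W\ge m}$. The mirror statement holds for lower tails and $\T_-(\mu)$.
\end{lemma}

\begin{proof}
Write $\Delta^2f(x)=f(x+1)-2f(x)+f(x-1)$. The increments of $G(x):=\Prob{x+W\ge m}$ form a unimodal sequence. So there is an integer $x_0$ with $\Delta^2G\ge0$ on $\{x\le x_0\}$ and $\Delta^2G\le0$ on $\{x>x_0\}$. For integers $x$, define
\[
H_\ell(x):=\E(X_\ell-x)_+-\E(X-x)_+.
\]
The means agree, so $H_\ell$ vanishes for $x\le0$ and for $x\ge n$. Also, $\Delta^2H_\ell(j)=\Prob{X_\ell=j}-\Prob{X=j}$. Summation by parts gives
\begin{equation}\label{eq:parts}
\E G(X_\ell)-\E G(X)=\sum_x\Delta^2G(x)\,H_\ell(x).
\end{equation}

We claim that $H_\ell(x)<0<H_\ell(x')$ never occurs with $x<x'$. For the minimal variable, $H_\ell\le0$ by Jensen's inequality, so consider another value of $\ell$. If the claim failed, the increments of $H_\ell$ would pass from zero to negative, to positive, to negative, and back to zero. Thus $\Delta^2H_\ell$ would take the signs $-,+,-,+$ at some indices $j_1<j_2<j_3<j_4$. The last sign puts $j_4$ in the support of $X_\ell$, so the truncation factor equals one on $\{0,\dots,j_3\}$. On that range, the ratio $\Prob{X=j}/\Prob{X_\ell=j}$ is log-concave. It cannot exceed one at $j_1$ and $j_3$ while it is less than one at $j_2$. This proves the claim.

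It follows that the two closed sets
\[
\{\ell:H_\ell(x)\ge0\text{ for all }x\le x_0\}\quad\text{and}\quad\{\ell:H_\ell(x)\le0\text{ for all }x>x_0\}
\]
cover the parameter interval. The first contains the ball, by Fact~\ref{fact:ball}. The second contains the minimal variable. By connectedness they intersect, and at a common point every term in~\eqref{eq:parts} is nonnegative. The reflection $j\mapsto n-j$ gives the mirror statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(1) and (2)]
Apply Lemma~\ref{lem:trunc} to one summand at a time, taking $W$ to be the sum of the others. This yields $P_\pm\le T_\pm$. Lemma~\ref{lem:lower} gives $P_-\ge T_-$.

For (2), suppose that $T_+-P_+\ge\varepsilon>0$ along a sequence with $m-\mu\to\infty$. Let $X_1,\dots,X_q$ attain $T_+$. Chebyshev's inequality gives $\sum_i\Var X_i\ge\varepsilon(m-\mu)^2$. Pass to a subsequence along which each variance is either bounded or divergent. At least one diverges.

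For a divergent index, Theorem~\ref{thm:converse} provides bodies with $\dTV(J_{\K_i},X_i)\to0$. Standardize both variables by the mean and variance of $X_i$. By Lemma~\ref{lem:tight}, their first two moments agree up to $o(1)$. So Lemma~\ref{lem:recenter} lets us take $\mu(\K_i)=\mu_i$.

For a bounded index, apply Lemma~\ref{lem:lower} to the minimal variable to get a body with center $\mu_i$ and $\Var J_{\K_i}\le1$. Then $\E|X_i-J_{\K_i}|=O(1)$.

By Fact~\ref{fact:lc}, the largest atom of the sum over the divergent indices tends to zero. Replacing each $X_i$ with $J_{\K_i}$ therefore changes the tail probability by $o(1)$. This is a contradiction.
\end{proof}

\subsection{Comparison with the Ball}

By symmetry, it suffices to treat upper tails.

\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
Only $T_+\le e\alpha$ remains. Let $X=\sum_iX_i$ attain $T_+$, and let $Y=\sum_iJ_{\B_i}$. The convex ordering in Fact~\ref{fact:ball} passes to independent sums. The cases $\alpha\in\{0,1\}$ are trivial. Otherwise, $\gamma:=\log(\Prob{Y\ge m-1}/\alpha)$ is positive. Log-concavity of the tail gives $\Prob{Y>s}\le\alpha e^{-\gamma(s-m)}$ for all real $s$. With $a=m-1/\gamma$,
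\[
\Prob{X\ge m}\le\gamma\,\E(X-a)_+\le\gamma\,\E(Y-a)_+\le\gamma\int_a^\infty\alpha e^{-\gamma(s-m)}\dd s=e\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
By part (1), we may assume that $\alpha$ is small. Let $Z$ be the standardization of $J_{\B_1}$, and let $t$ be the standardized value of $m$. Fact~\ref{fact:lc} gives $\E Z^4\le C$, so $\E Z_+\ge c$ by H\"older's inequality. It also gives
\[
\eta:=\E\big[|Z|(1+|Z|);\,Z\ge t\big]\le C\alpha\log^2(1/\alpha).
\]
For small $\alpha$, it follows that $t>0$. Moreover, $\E[Z;\,0\le Z\le t]$ and $\E[Z^2;\,0\le Z\le t]$ are both bounded below by a positive constant.

Let $X$ be admissible with mean $\mu$. Write its likelihood ratio against $J_{\B_1}$ as $e^{\Lambda(Z)}$, where $\Lambda$ is concave and is interpolated linearly between lattice points. Then $\E e^{\Lambda(Z)}=1$ and $\E Ze^{\Lambda(Z)}=0$. Jensen's inequality gives $\Lambda(0)\ge\E[\Lambda(Z)e^{\Lambda(Z)}]\ge0$, since the middle term is a relative entropy. Let $-a\le0$ be the leftmost point where $\Lambda\ge0$.

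Suppose that $\Lambda(z_0)>0$ at a point $z_0\ge t$. The function $(z+a)(e^{\Lambda(z)}-1)$ has mean zero under the law of $Z$. It is nonnegative for $z\le z_0$. By concavity, it is at least $(z+a)z\Lambda(z_0)/z_0$ on $[0,z_0]$. For $z>z_0$, it is at least $-(z+a)$. Therefore
\[
\Lambda(z_0)\,\E[Z(Z+a);\,0\le Z\le z_0]\le z_0\,\E[Z+a;\,Z>z_0]\le(1+a)\eta.
\]
The expectation on the left is at least $c(1+a)$. Hence $\Lambda\le C\eta$ on $[t,\infty)$, and $\Prob{X\ge m}\le e^{C\eta}\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(3)]
Fix $\varepsilon>0$. By Theorem~\ref{thm:size}(2), there is $\alpha_0>0$ such that $\alpha\le\alpha_0$ implies $T_+\le(1+\varepsilon)\alpha\le(1+\varepsilon)P_+$. When $\alpha>\alpha_0$, we have $P_+>\alpha_0$, and Theorem~\ref{thm:tails}(2) applies.
\end{proof}

\subsection{The Gaussian Regime}

\begin{lemma}[Strongly Log-Concave Tails]\label{lem:gauss}
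If $Y$ has mean zero and density $f=\varphi e^{-U}$ with $U$ convex, then $\Prob{Y\ge t}\le\Psi(t)$ for $t>0$.
\end{lemma}

\begin{proof}
Assume that $p=\Prob{Y\ge t}$ is positive, so $t$ is interior to the support. As $\theta$ ranges over $\R$, the integral $\int_{-\infty}^t\varphi(x)e^{\theta(x-t)}\dd x$ takes every positive value. So there is a function $\tilde f(x)=A\varphi(x)e^{\theta x}$ with $\tilde f(t)=f(t)$ and $\int_{-\infty}^t\tilde f=1-p$.

The concave function $\log(f/\tilde f)$ vanishes at $t$ and is nonnegative somewhere to the left of $t$. Hence $f\le\tilde f$ to the right of $t$. To the left of $t$, the difference $f-\tilde f$ can change sign only from $-$ to $+$. Cut off $\tilde f$ at the point $\ell\le\infty$ where $\int_t^\ell\tilde f=p$.

The result is a probability density with the same tail $p$ at $t$. On each side of $t$, mass has moved to the left, so its mean is at most zero. Translating it to have mean zero does not decrease the tail. The translate is a centered truncated normal density, or the normal density itself, so $p\le\Psi(t)$.
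\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(3)]
Take any bodies with the given centers. By Fact~\ref{fact:ball}, the variables $(J_{\K_i}-\mu_i)/\tau$ have bounded variances. Pass to a subsequence along which they converge to mean-zero limits $Y_i$, the ratios $(n-\mu_i)/\tau$ converge in $[0,\infty]$, and $\tau(\mu_i)/\tau\to c_i$. Note that $\sum_ic_i^2=1$.

If $c_i=0$, then $Y_i=0$. Otherwise, Theorem~\ref{thm:limits} shows that $Y_i$ is zero or has a density $e^{-x^2/(2c_i^2)-U_i(x)}$ with $U_i$ convex. Densities of this form are closed under convolution, and the parameters $c_i^2$ add~\cite[Sec.~7]{SaW}. So $\pm\sum_iY_i$ is zero or satisfies the hypothesis of Lemma~\ref{lem:gauss}. The portmanteau theorem gives $\limsup P_\pm(m)\le\Psi(t)$.

For the converse, let $q=1$ and $(n-\mu)/\tau\to\infty$. Apply Theorem~\ref{thm:limits} with $\rho=1$ and $\beta=\infty$ to any of the centered truncated normal laws in~\eqref{eq:Psi}, or to its reflection. The moments converge by Lemma~\ref{lem:tight}, so Lemma~\ref{lem:recenter} lets us make the centers exactly $\mu$. Hence $\liminf P_\pm(m)\ge\Psi(t)$.
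\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}}\label{sec:phase}

By Fact~\ref{fact:formulas}, both $Q$ and $1-Q$ are tail probabilities with $q=1$ or $q=2$. Parts (1) and (2) then follow from Theorem~\ref{thm:tails} and Theorem~\ref{thm:size}(1). Part (3) follows from Theorem~\ref{thm:size}(3), because tails are monotone in the threshold.

In part (4), $Q$ is the distribution function of $\pm(J_\K-\mu)/\tau$, evaluated at $D/\tau$. These variables have mean zero and bounded variance, so any limit law has mean zero. Apply Theorem~\ref{thm:limits} with $\rho=1$ and $\beta=\infty$, and use Lemma~\ref{lem:recenter} to fix the centers in the converse direction.\qed

\section{Conclusions and Outlook}

Once the variance is large, the Alexandrov--Fenchel inequalities describe the distribution of the weighted intrinsic volumes completely, up to a small error in total variation. This principle yields the optimal tail bounds and all possible transition profiles. It also separates Euclidean geometry from conic geometry, where a diverging variance forces a Gaussian limit.

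Two questions remain. First, our bound for the upper tail holds in every dimension, but we have proved it sharp only as $m-\mu\to\infty$. We do not know the exact value of $P_+$ in general for fixed $n$. Second, we do not know whether the rate in Theorem~\ref{thm:converse} is optimal. Our construction can cut a sequence abruptly from below, but it blurs a cut from above. A proof that this blur is unavoidable would require inequalities for intrinsic volumes that go beyond Alexandrov--Fenchel.

\end{document}
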